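\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\I{{\mathbb I}}
\def\T{{\mathbb T}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\W{{\mathbb W}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title[The free Matsumoto--Yor characterization]{A short proof of the free Matsumoto--Yor characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Szpojankowski's regression characterization of the free GIG and Marchenko--Pastur distributions. A product rule, derived from the definition of freeness, turns the regression conditions into three scalar identities. These give the Marchenko--Pastur law at once, and the free GIG law is then singled out by the intermediate value theorem.
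\end{abstract}
\maketitle

\section{Introduction}
Let $X$ and $Y$ be independent positive random variables. Matsumoto and Yor \cite{MY} discovered that
\begin{align*}
U=\frac{1}{X+Y}\qquad\mbox{and}\qquad V=\frac{1}{X}-\frac{1}{X+Y}
\end{align*}
are again independent when $X$ has a Generalized Inverse Gaussian (GIG) law and $Y$ has a Gamma law with suitable parameters. Letac and Weso\l{}owski \cite{LW} showed that no other non-degenerate laws have this property. Weso\l{}owski \cite{Wes} reached the same conclusion assuming only that $\mathbb{E}(V|U)$ and $\mathbb{E}(V^{-1}|U)$ are constant.

Several classical regression characterizations have versions for free random variables, see for instance \cite{BB,EFS,SW}. The free version of Weso\l{}owski's theorem is the main result of Szpojankowski \cite[Theorem 4.1]{Szp}. It says that for free $\X$ and $\Y$ the same two conditions force $\X$ to have a free GIG law, a measure first found by F\'eral \cite{Feral}, and $\Y$ to have a Marchenko--Pastur law.

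The proof in \cite{Szp} has three stages. First, expansions in free cumulants give a system of functional equations. Elimination then yields the law of $\Y$ and a quadratic equation, containing an unknown constant, for the Cauchy transform of $\X+\Y$. Second, the constant is determined by examining three possible configurations of the roots of a quartic discriminant. Third, the law of $\X$ is recovered by free deconvolution. This uses the explicit $r$-transform of the free GIG law and a symmetry of it, proved in detail in \cite{HS}. \'Swieca \cite{Sw1} later gave a second proof, and treated other pairs of regressions as well. He replaces the cumulants of the first stage by Biane's subordination theorem \cite{Biane} and quotes the other two stages from \cite{Szp} as lemmas.

Our purpose is to prove the theorem without cumulants, the subordination theorem, the discriminant or deconvolution. We weight the trace by a resolvent of $\X+\Y$ and obtain a functional $\psi$ which factorizes on products $h(\Y)f(\X)$. The regression conditions then give $\psi(\Y)\psi(\Y^{-1})=\mathrm{const}$, which is a linear equation for the $r$-transform of $\Y$. They also give a quadratic equation for the Cauchy transform of $\X$ itself, so the law of $\X+\Y$ is never needed. The unknown constant in this equation need not be computed either: we subtract the equations satisfied by two solutions and observe that one factor changes sign.

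Several ingredients have earlier sources. The calculation with $\psi$ is modelled on the Laplace transform arguments of \cite{LW,Wes}. Resolvents take the place of exponential weights in Bryc's free exponential families \cite{Bryc}. We claim no novelty for the product rule. Its proof is the centred resolvent argument of Haagerup \cite{Haa} and Lehner \cite{Leh}, its one-sided case is a local form of subordination, and related two-sided formulas occur in bi-free probability \cite{BBGS}. Finally, the idea of replacing the geometric study of a discriminant by a short analytic argument appears, for the free Kummer law, in \'Swieca's paper \cite{Sw2}. None of these results is assumed below. Beyond the basic definitions, the only fact we take from free probability is the $r$-transform of the Marchenko--Pastur law.

Section 2 fixes notation and characterizes the free GIG law by a quadratic equation. Section 3 proves the product rule. The theorem is stated and proved in Section 4.

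\section{Preliminaries}
A general reference for the first three subsections is \cite{NS}.

\subsection{Non-commutative probability space and conditional expectation}
Throughout, $\mathcal{A}$ is a von Neumann algebra with unit $\I$ and $\varphi$ is a faithful normal tracial state. Random variables are elements of $\mathcal{A}$. The distribution of a self-adjoint $\Z$ is the compactly supported probability measure with moments $\varphi(\Z^n)$. We call $\Z$ non-degenerate if this measure is not a point mass, and centred if $\varphi(\Z)=0$.

Write $C^*(\Z)$ for the unital $C^*$-algebra generated by $\Z$. Self-adjoint $\X$ and $\Y$ are free if $\varphi$ vanishes on every product of centred elements taken alternately from $C^*(\X)$ and $C^*(\Y)$. By norm continuity this is equivalent to the same condition for polynomials in $\X$ and in $\Y$.

By $\varphi(\cdot|\U)$ we denote the trace preserving conditional expectation onto the von Neumann algebra generated by a self-adjoint $\U$ and $\I$. We use only the implication
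\begin{align}\label{cond}
\varphi(\Z|\U)=c\I\quad\Longrightarrow\quad\varphi(\Z\W)=c\,\varphi(\W)\ \mbox{ for all }\W\in C^*(\U).
\end{align}

\subsection{Analytic tools}
The Cauchy transform $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ of a compactly supported probability measure $\mu$ is analytic off the support. Its expansion at infinity lists the moments, and so determines $\mu$. If $\mu$ is the distribution of $\Z$, we write
\begin{align*}
G_\Z(z)=\varphi\left((z\I-\Z)^{-1}\right)=z^{-1}+\varphi(\Z)z^{-2}+\ldots.
\end{align*}
This function maps a neighbourhood of infinity bijectively onto a neighbourhood of $0$. The $r$-transform is defined by
\begin{align}\label{rdef}
s=G_\Z(z)\quad\Longleftrightarrow\quad z=\frac1s+r_\Z(s)
\end{align}
for large $z$ and small $s\ne0$. It is analytic at $0$, satisfies $r_\Z(0)=\varphi(\Z)$, and determines the distribution of $\Z$.

\subsection{Marchenko--Pastur distribution}
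The Marchenko--Pastur, or free Poisson, law $\nu(\lambda,\gamma)$ with rate $\lambda>0$ and jump size $\gamma>0$ is the law with $r$-transform $\lambda\gamma/(1-\gamma s)$, see \cite[Lecture 12]{NS}. We always write the rate first. Thus $\nu(\lambda,1/\alpha)$ has $r$-transform $\lambda/(\alpha-s)$.

\subsection{Free GIG distribution}
\begin{definition}[\cite{Feral,Szp}]
For $\lambda\in\R$ and $\alpha,\beta>0$, the free GIG law $\mu(\lambda,\alpha,\beta)$ has the density
\begin{align*}
\rho(x)=\frac{1}{2\pi x^2}\left(\alpha x+\frac{\beta}{\sqrt{ab}}\right)\sqrt{(x-a)(b-x)},\qquad a\le x\le b,
\end{align*}
where the endpoints $0<a<b$ are given by
\begin{align}\label{ab}
\beta\frac{a+b}{2ab}-\alpha\sqrt{ab}=1-\lambda,\qquad
\alpha\frac{a+b}{2}-\frac{\beta}{\sqrt{ab}}=1+\lambda.
\end{align}
\end{definition}

The statement of the next lemma is essentially known \cite{Szp,Sw1}. The last paragraph of its proof replaces the case analysis of \cite{Szp}.

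\begin{lemma}\label{gig}
Let $\lambda\in\R$, $\alpha,\beta>0$ and $P(z)=\alpha z^2+(1-\lambda)z-\beta$. A probability measure with compact support in $(0,\infty)$ equals $\mu(\lambda,\alpha,\beta)$ if and only if its Cauchy transform $G$ satisfies
\begin{align}\label{quad}
z^2G(z)^2-P(z)G(z)+\alpha z=\kappa
\end{align}
near infinity, for some constant $\kappa$.
\end{lemma}
\begin{proof}
We first check \eqref{quad} for $\mu(\lambda,\alpha,\beta)$, rederiving F\'eral's formula for its Cauchy transform on the way. Put
\begin{align*}
S(z)=\left(\alpha z+\frac{\beta}{\sqrt{ab}}\right)\sqrt{(z-a)(z-b)},\qquad G_0(z)=\frac{P(z)-S(z)}{2z^2}.
\end{align*}
Here the root is analytic off $[a,b]$ and asymptotic to $z$ at infinity, so it equals $-\sqrt{ab}$ at $0$. The two equations \eqref{ab} say that
\begin{align*}
S(z)&=-\beta+(1-\lambda)z+O(z^2)&&\mbox{as }z\to0,\\
S(z)&=\alpha z^2-(1+\lambda)z+O(1)&&\mbox{as }z\to\infty.
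\end{align*}
Hence $G_0$ is analytic and bounded on $\C\setminus[a,b]$, and $G_0(z)=z^{-1}+O(z^{-2})$ at infinity. On $[a,b]$ we have $G_0(x-i0)-G_0(x+i0)=2\pi i\rho(x)$, so Cauchy's formula shows that $G_0$ is the Cauchy transform of $\mu(\lambda,\alpha,\beta)$. The function $z^2G_0^2-PG_0=(S^2-P^2)/(4z^2)$ has no pole at $0$, so it is a polynomial. At infinity it equals $-\alpha z+O(1)$. Thus $G_0$ satisfies \eqref{quad} with some constant $\kappa_0$.

Conversely, let the Cauchy transform $G$ satisfy \eqref{quad}. By analytic continuation, the equations for $G$ and $G_0$ hold off a compact subinterval of $(0,\infty)$. Subtracting them gives
\begin{align*}
(G-G_0)\,H=\kappa-\kappa_0,\qquad\mbox{where } H=z^2(G+G_0)-P.
\end{align*}
On $(-\infty,0]$ the function $H$ is real and continuous. Since $H(0)=\beta>0$ and $H(z)=-\alpha z^2+O(z)$ at infinity, it has a negative zero. Therefore $\kappa=\kappa_0$. As $H\neq0$ near infinity, $G=G_0$ there.
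\end{proof}

\begin{remark}\rm
It is known that \eqref{ab} has exactly one solution \cite{HS}, and this is also quick to see directly. By continuity there is $t>1$ with $(t-1)^{-2}-\lambda^2(t+1)^{-2}=\alpha\beta$. The numbers $x_\pm=(t-1)^{-1}\pm\lambda(t+1)^{-1}$ have positive sum and product $\alpha\beta$, so they are positive, and $tx_\pm-x_\mp=1\pm\lambda$. Hence $\sqrt{ab}=x_+/\alpha=\beta/x_-$ and $a+b=2t\sqrt{ab}$ define a solution. The proof of Lemma \ref{gig} applies to any solution, so all solutions give the same measure and thus coincide.
\end{remark}

\section{A product rule for free random variables}
Independent random variables $X$ and $Y$ remain independent when the expectation is weighted by $e^{s(X+Y)}$ and normalized. The following lemma is the free substitute for this fact.

\begin{lemma}\label{product}
Let $\X$ and $\Y$ be free, self-adjoint and invertible. For sufficiently small $s\in\C\setminus\{0\}$ define
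\begin{align*}
\D=\big((1+sr_\X(s)+sr_\Y(s))\I-s(\X+\Y)\big)^{-1},\qquad \psi(\W)=\varphi(\W\D),\quad \W\in\mathcal{A}.
\end{align*}
Then $\psi(\I)=1$, and for $f$ and $h$ continuous on the spectra of $\X$ and $\Y$ respectively,
\begin{align}\label{prod}
\psi\big(h(\Y)f(\X)\big)=\psi\big(h(\Y)\big)\,\psi\big(f(\X)\big).
\end{align}
Moreover, for $\Z\in\{\X,\Y\}$,
\begin{align}\label{means}
\psi(\Z)=r_\Z(s),\qquad \psi(\Z^{-1})=\frac{\varphi(\Z^{-1})+s}{1+sr_\Z(s)}.
\end{align}
\end{lemma}
\begin{proof}
For $\Z\in\{\X,\Y\}$ put $\D_\Z=\big((1+sr_\Z(s))\I-s\Z\big)^{-1}$. Then $\varphi(\D_\Z)=1$ by \eqref{rdef}, and $\D_\Z\to\I$ in norm as $s\to0$. So $\A=\D_\X-\I\in C^*(\X)$ and $\B=\D_\Y-\I\in C^*(\Y)$ are centred, and have norm less than $1$ for small $s$. Now
\begin{align*}
\D^{-1}=\D_\X^{-1}+\D_\Y^{-1}-\I=\D_\Y^{-1}(\D_\X+\D_\Y-\D_\Y\D_\X)\D_\X^{-1}=\D_\Y^{-1}(\I-\B\A)\D_\X^{-1}.
\end{align*}
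Inverting and using traciality, we get
\begin{align*}
\psi\big(h(\Y)f(\X)\big)=\sum_{n=0}^\infty\varphi\big(f(\X)\D_\X\,(\B\A)^n\,\D_\Y h(\Y)\big).
\end{align*}
Split each of $f(\X)\D_\X$ and $\D_\Y h(\Y)$ into a scalar and a centred element. Apart from the product of the two scalars at $n=0$, every resulting term is a multiple of an alternating product of centred elements. By freeness,
\begin{align*}
\psi\big(h(\Y)f(\X)\big)=\varphi\big(h(\Y)\D_\Y\big)\,\varphi\big(f(\X)\D_\X\big).
\end{align*}
Taking $f=1$ or $h=1$ shows that $\psi(\W)=\varphi(\W\D_\Z)$ for $\W\in C^*(\Z)$. This gives $\psi(\I)=1$ and \eqref{prod}. To obtain \eqref{means}, apply $\varphi$ to the identity $(1+sr_\Z(s))\D_\Z-s\Z\D_\Z=\I$, and then to the same identity multiplied by $\Z^{-1}$.
\end{proof}

\section{The characterization by constant regressions}
We can now prove \cite[Theorem 4.1]{Szp}. As in that paper, the inverses in the statement are random variables, that is, elements of $\mathcal{A}$. This means exactly that $\X$ and $\Y$ are invertible, because
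\begin{align}\label{res}
\X^{-1}-(\X+\Y)^{-1}=(\X+\Y)^{-1}\Y\X^{-1}=\X^{-1}\Y(\X+\Y)^{-1}.
\end{align}

\begin{theorem}\label{main}
Let $\X,\Y\in\mathcal{A}$ be free, positive and non-degenerate. Suppose that $\U=(\X+\Y)^{-1}$ and $\V=\X^{-1}-(\X+\Y)^{-1}$ satisfy
\begin{align*}
\varphi(\V|\U)=c\I,\qquad\varphi(\V^{-1}|\U)=d\I
\end{align*}
with $c,d\in\R$. Then $c,d>0$ and $cd>1$. The variable $\Y$ has the Marchenko--Pastur law $\nu(\lambda,1/\alpha)$ and $\X$ has the free GIG law $\mu(-\lambda,\alpha,\beta)$, where
\begin{align*}
\lambda=\frac{cd}{cd-1},\qquad\alpha=\frac{\delta_0}{cd-1},\qquad\beta=\frac{d}{cd-1},\qquad\delta_0=\varphi(\Y^{-1})>0.
\end{align*}
\end{theorem}
\begin{proof}
Write $\T=\X+\Y$, and for small $s\neq0$ take $\D$ and $\psi$ from Lemma \ref{product}. Since $\T$ and $\D$ belong to $C^*(\U)$, traciality and \eqref{cond} give
\begin{align*}
\psi(\V)=c,\qquad\psi(\T\V)=c\,\psi(\T),\qquad\psi(\U\V^{-1})=d\,\psi(\U).
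\end{align*}
By \eqref{res} we have $\T\V=\Y\X^{-1}$ and $\U\V^{-1}=\Y^{-1}\X$. So by the product rule \eqref{prod} these identities read
\begin{align}
\psi(\X^{-1})&=c+\psi(\U),\label{e1}\\
\psi(\Y)\,\psi(\X^{-1})&=c\,\psi(\X)+c\,\psi(\Y),\label{e2}\\
\psi(\Y^{-1})\,\psi(\X)&=d\,\psi(\U).\label{e3}
\end{align}

We begin with the law of $\Y$. Substituting \eqref{e1} into \eqref{e2} gives $\psi(\Y)\psi(\U)=c\,\psi(\X)$. Now multiply \eqref{e3} by $\psi(\Y)$ and cancel $\psi(\X)=r_\X(s)$, which is close to $\varphi(\X)>0$. The result is
\begin{align*}
\psi(\Y)\,\psi(\Y^{-1})=cd.
\end{align*}
By \eqref{means} this is the linear equation $(\delta_0+s)\,r_\Y(s)=cd\,(1+sr_\Y(s))$. Letting $s\to0$ we find $cd=\varphi(\Y)\varphi(\Y^{-1})$, which exceeds $1$ by Jensen's inequality because $\Y$ is non-degenerate. The same limit in \eqref{e2} gives $c=\varphi(\Y)\varphi(\X^{-1})/\varphi(\T)>0$. Hence $d,\lambda,\alpha,\beta$ are positive, and
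\begin{align*}
r_\Y(s)=\frac{cd}{\delta_0-(cd-1)s}=\frac{\lambda}{\alpha-s}.
\end{align*}
Thus $\Y$ has the law $\nu(\lambda,1/\alpha)$.

We turn to the law of $\X$. Since $\psi(\Y)=\lambda/(\alpha-s)$ and $c=\lambda/\beta$, equation \eqref{e2} becomes
\begin{align*}
\beta\,\psi(\X^{-1})=\lambda+(\alpha-s)\,\psi(\X).
\end{align*}
Take $s=G=G_\X(z)$ with $z$ large. By \eqref{rdef} and \eqref{means}, $\psi(\X)=z-1/G$ and $\psi(\X^{-1})=(\varphi(\X^{-1})+G)/(zG)$. Multiplying by $zG$ and rearranging, we obtain
\begin{align*}
z^2G^2-\left(\alpha z^2+(1+\lambda)z-\beta\right)G+\alpha z=-\beta\,\varphi(\X^{-1}).
\end{align*}
This is \eqref{quad} with $-\lambda$ in place of $\lambda$. The spectrum of $\X$ is a compact subset of $(0,\infty)$, so by Lemma \ref{gig} the law of $\X$ is $\mu(-\lambda,\alpha,\beta)$.
\end{proof}

\begin{remark}\rm
If $\U$ and $\V$ are free, then both regressions are constant, so the conclusion of Theorem \ref{main} holds. The opposite implication, that these laws make $\U$ and $\V$ free, is a separate result proved with random matrices in \cite[Section 3]{Szp}. It is neither used nor reproved here.
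\end{remark}

\end{document}
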